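\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NC}{\textsc{NC}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Counting Noncrossing Structures]{Counting Noncrossing Partitions, Matchings,\\ Cycles and Trees on Planar Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of $n$ points in the plane supports only exponentially many
noncrossing structures, but the largest possible growth rates are unknown.
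We prove a weighted inequality for inserting an edge into a plane graph and
use it to lower the base in the best known upper bounds for noncrossing
partitions, matchings, perfect matchings, spanning cycles, spanning trees and
forests. In particular, $n$ points have $O(11.40^n)$ noncrossing partitions
and $O(9.29^n)$ noncrossing perfect matchings, and they are the vertex set of
$O(44.38^n)$ simple polygons.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the complex plane. A partition of $P$ is
\emph{noncrossing} if no two of its blocks have intersecting convex hulls, and
these partitions form a lattice $\NC(P)$. For points in convex position,
Kreweras \cite{kreweras} showed that the size of this lattice is the Catalan
number $C_n$, which is $4^n$ up to a polynomial factor. Cohen, Dougherty,
Harsh and Martin \cite{chhm} found a large family of non-convex configurations
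with the same count, and they exhibit configurations outside this family for
which the count is larger; see also \cite{razen-welzl}.

How large can $\NC(P)$ be? Sharir and Welzl \cite{sharir-welzl} proved in 2006
that $|\NC(P)|=O(12.24^n)$ for every $P$, while some configurations have
$\Omega(5.23^n)$ noncrossing partitions. To our knowledge their upper bound
has not been improved since. Our first theorem lowers it by an exponential
factor.

\begin{mainthm}[Theorem~\ref{thm:partitions}]\label{main:partitions}
Every set of $n$ points in $\C$ has $O(11.40^n)$ noncrossing partitions.
\end{mainthm}

The essential case is that of \emph{noncrossing matchings}, in which each block
has at most two points. Here too the previous records are from
\cite{sharir-welzl}: they are $O(10.43^n)$ for all matchings and $O(10.05^n)$
for perfect matchings.

\begin{mainthm}[Theorem~\ref{thm:matchings}]\label{main:matchings}
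Every set of $n$ points in $\C$ has $O(9.72^n)$ noncrossing matchings. The
number of noncrossing perfect matchings is at most
$n^{O(1)}2^{45n/14}=O(9.29^n)$.
\end{mainthm}

The inequality behind these theorems holds for any family of plane graphs which
is closed under deleting edges. It therefore also applies to the oldest problem
in this area, studied by Newborn and Moser \cite{newborn-moser}: how many
simple polygons can share a vertex set? The first exponential bound is due to
Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{acns}. A long series of
improvements (e.g.\ \cite{sharir-welzl,bkkss,dsst}) led to the bound
$O(54.55^n)$ of Sharir, Sheffer and Welzl \cite{ssw}.

\begin{mainthm}[Theorem~\ref{thm:cycles}]\label{main:cycles}
Every set of $n$ points in $\C$ has $O(44.38^n)$ noncrossing spanning paths and
$O(44.38^n)$ noncrossing spanning cycles.
\end{mainthm}

For spanning trees and forests, the best previous bounds known to us are
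$O(141.07^n)$ and $O(160.55^n)$, due to Hoffmann, Schulz, Sharir, Sheffer,
T\'oth and Welzl \cite{hssstw}.

\begin{mainthm}[Theorem~\ref{thm:trees}]\label{main:trees}
Every set of $n$ points in $\C$ has $O(124.7^n)$ noncrossing spanning trees and
$O(125.7^n)$ noncrossing forests.
\end{mainthm}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Structure & Known construction & Previous bound & New bound\\
\hline
partitions & $5.23$ \cite{sharir-welzl} & $12.24$ \cite{sharir-welzl} & $11.40$\\
matchings & $4$ \cite{sharir-welzl} & $10.43$ \cite{sharir-welzl} & $9.72$\\
perfect matchings & $3.09$ \cite{asinowski-rote} & $10.05$ \cite{sharir-welzl} & $9.29$\\
spanning cycles & $4.64$ \cite{gnt} & $54.55$ \cite{ssw} & $44.38$\\
spanning trees & $12.52$ \cite{huemer-demier} & $141.07$ \cite{hssstw} & $124.7$\\
forests & $13.61$ \cite{huemer-demier} & $160.55$ \cite{hssstw} & $125.7$\\
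\hline
\end{tabular}
\medskip
\caption{Bases of the exponential lower and upper bounds on the maximum number
of noncrossing structures on $n$ points}
\label{tab:bounds}
\end{table}

The bounds of \cite{ssw} and \cite{hssstw} are deduced from the bound of $30^n$
on the number of triangulations \cite{sharir-sheffer}. Our proofs do not use
triangulations, nor any other earlier counting result. Their framework comes
from Sharir and Welzl \cite{sharir-welzl}, who compare the number of ways to
insert an edge with the number of ways to delete one, and who control both
through the points which see the edge vertically. We add two ingredients. The
first is a potential function which handles simultaneously the two ways in
which a point can make an edge harder to identify: the point may be a rival
endpoint, or it may split the corridor along which the edge travels. The second
is a weighting of graphs by their vertex degrees, which makes the method
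effective for cycles and trees.

We do not determine any of the maximum growth rates, and as
Table~\ref{tab:bounds} shows, the remaining gaps are wide. Our argument uses
little about straight segments beyond the fact that they are determined by
their endpoints, so we do not expect its bounds to be sharp.

Section~\ref{sec:graphs} reduces the count of partitions to a count of
matchings. Section~\ref{sec:forks} bounds the number of ways to insert an edge
at a given point, and Section~\ref{sec:weights} turns this bound into a general
recurrence. Theorems~\ref{main:partitions} and \ref{main:matchings} are proved
in Section~\ref{sec:matchings}, Theorem~\ref{main:cycles} in
Section~\ref{sec:cycles}, and Theorem~\ref{main:trees} in
Section~\ref{sec:trees}.

\section{Partitions and Plane Graphs}\label{sec:graphs}

We first fix our terminology and explain how partitions are encoded by graphs.
Throughout, $P\subset\C$ is a set of $n$ points, $x_+$ means $\max(x,0)$, and
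implied constants never depend on $P$.

\begin{defn}
A \emph{plane graph} on $P$ is a graph with vertex set $P$ whose edges are
straight segments, such that no edge has a point of $P$ in its interior and two
edges meet only at a common endpoint. A matching, path, cycle, tree or forest
is \emph{noncrossing} if it is a plane graph. We write $M_m(P)$ for the number
of noncrossing matchings on $P$ with exactly $m$ edges.
\end{defn}

\begin{rem}\label{rem:generic}
Disjoint compact sets are a positive distance apart, so a sufficiently small
perturbation of $P$ preserves each of its finitely many noncrossing partitions
and plane graphs. In proving upper bounds we may therefore assume that no three
points of $P$ are collinear and no two lie on a vertical line. We do so from
now on, and we label the points $p_1,\ldots,p_n$ from left to right.
\end{rem}

The following encoding is the one used by Sharir and Welzl \cite{sharir-welzl}.

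\begin{prop}\label{prop:spines}
We have $|\NC(P)|\le\sum_m 3^{n-2m}M_m(P)$.
\end{prop}

\begin{proof}
Let $\pi\in\NC(P)$. In each block with at least two points, join the leftmost
point to the rightmost, and call this segment the \emph{spine} of the block.
The spines form a noncrossing matching, say with $m$ edges. Each of the other
$n-2m$ points is a singleton, lies above the spine of its block, or lies below
it; record which of these holds. In the last two cases the vertical segment
from the point to the spine lies in the convex hull of the block, so it meets
no other spine. The spine of the block is thus the first spine met when moving
from the point in the recorded direction. Hence the matching and the record
determine $\pi$.
\end{proof}

\section{Forks}\label{sec:forks}

In this section we fix a plane graph $H$ on $P$ and a function
$\omega\colon P\to[0,\infty)$. We attach two statistics to each edge which
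could be added to $H$, and we show that few edges from a given point can make
both statistics small.

\begin{defn}
An \emph{arrow} of $H$ is an ordered pair $a=(p,q)$ of distinct points of $P$
such that $pq$ is not an edge of $H$ and $H+pq$ is a plane graph. It is
\emph{rightward} if $q$ lies to the right of $p$, and \emph{leftward}
otherwise. A point $v\in P$ \emph{sees} $a$ if the vertical line through $v$
meets the interior of $pq$, and the open vertical segment from $v$ to $pq$
meets no edge of $H$.
\end{defn}

\begin{defn}
A non-isolated vertex of $H$ is a \emph{rightward fork} if all of its neighbors
lie to its right, and a \emph{leftward fork} if they all lie to its left. For
an arrow $a=(p,q)$, let $f(a)$ be the number of forks which have the same
direction as $a$ and which see $a$. The \emph{load} of $a$ is
\[
  \ell(a)=\frac{\omega(q)}2+\sum_{v\text{ sees }a}\omega(v).
\]
\end{defn}

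\begin{example}
If $H$ has no edges and $\omega$ is identically $1$, then the rightward arrows
from a point $p$ have loads $\frac12,\frac32,\frac52,\ldots$, so each is
determined by its load. In general, an arrow which reaches a fork may pass
above or below it, and each fork can double the number of arrows with a given
load.
\end{example}

The following function balances these two effects.

\begin{lem}\label{lem:potential}
Define $\Psi\colon\R\to[0,\infty)$ by
\[
  \Psi(z)=\begin{cases} z_+^2/2 & \text{if } z\le 2,\\
  2e^{z-2} & \text{if } z\ge 2.\end{cases}
\]
For all $z\in\R$ and $\delta\ge0$, the following hold:
\begin{enumerate}
\item $\delta\,(z-\delta/2)_+\le\Psi(z)-\Psi(z-\delta)$;
\item $2\Psi(z-\ln2)\le\Psi(z)$;
\item $\Psi(z)\le2e^{z-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Psi$ is continuously differentiable. We have $\Psi'(z)=z_+$ for
$z\le2$, and $\Psi'(z)=2e^{z-2}\ge2(z-1)\ge z$ for $z\ge2$. Hence
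\[
  \Psi(z)-\Psi(z-\delta)\ge\int_{z-\delta}^z y_+\,dy\ge\delta\,(z-\delta/2)_+
\]
by the convexity of $y\mapsto y_+$, which is (1). We also have $\Psi'\ge\Psi$
everywhere, so $e^{-z}\Psi(z)$ is nondecreasing. This gives (2), and since
$e^{-z}\Psi(z)=2e^{-2}$ for large $z$, it gives (3) as well.
\end{proof}

To follow arrows across the plane, we cut the complement of $H$ into pieces.

\begin{defn}
For $1\le i<n$, the \emph{slab} $S_i$ is the open strip between the vertical
lines through $p_i$ and $p_{i+1}$. The edges of $H$ which meet $S_i$ run all the
way across it, and they cut it into open regions called \emph{cells}. The
closure of a cell meets each of the two vertical lines in a closed interval,
which may be unbounded or a single point. These intervals are the \emph{left
side} and the \emph{right side} of the cell.

An arrow passes through exactly one cell in each slab between its endpoints. If
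a rightward arrow $a$ passes through a cell of $S_i$, we define $f_i(a)$ and
$\ell_i(a)$ in the same way as $f(a)$ and $\ell(a)$, except that among the
points which see $a$ we count only those to the right of $S_i$.
\end{defn}

\begin{lem}\label{lem:cell}
Let $p\in P$, let $C$ be a cell of $S_i$, and let $\mathcal A(C)$ be the set of
rightward arrows which start at $p$ and pass through $C$. Then for all $L>0$
and $z\in\R$,
\[
  \sum_{a=(p,q)\in\mathcal A(C)}\omega(q)
  \left(z-\frac{\ell_i(a)}L-f_i(a)\ln2\right)_+\le L\,\Psi(z).
\]
\end{lem}

\begin{proof}
We use downward induction on $i$. Let $r=p_{i+1}$ and let $I$ be the right side
of $C$. An arrow in $\mathcal A(C)$ either ends at $r$ or \emph{continues} into
$S_{i+1}$. When $i=n-1$ no arrow continues, so the argument below needs no
inductive hypothesis in that case.

A continuing arrow crosses $I$ at a point which is not $r$ and lies on no edge
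of $H$. The finite endpoints of $I$ lie on edges, so the crossing point belongs
to the set $J=\operatorname{int}(I)-\{r\}$. No edge of $H$ meets $J$, since
such an edge would extend to the left into $C$. It follows that all arrows
which cross the same component of $J$ enter the same cell of $S_{i+1}$.

Suppose first that $r\notin I$. Then no arrow in $\mathcal A(C)$ ends at $r$,
and $J$ has at most one component, so all of these arrows enter a single cell.
Since $\ell_i(a)\ge\ell_{i+1}(a)$ and $f_i(a)\ge f_{i+1}(a)$, the inductive
hypothesis for that cell gives the claim.

Now suppose that $r\in I$, and put $\delta=\omega(r)/L$. The only arrow from
$p$ which can end at $r$ is $(p,r)$. By Lemma~\ref{lem:potential}(1), its
contribution to the sum is at most
\[
  L\delta\,(z-\delta/2)_+\le L\Psi(z)-L\Psi(z-\delta).
\]
It remains to show that the continuing arrows contribute at most
$L\Psi(z-\delta)$. The point $r$ sees each continuing arrow $a$, because the
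open vertical segment between them lies in $J$. Thus
$\ell_i(a)/L=\ell_{i+1}(a)/L+\delta$. If all continuing arrows enter the same
cell, we are done by the inductive hypothesis with $z-\delta$ in place of $z$.

Otherwise they enter two different cells. Then $J$ has two components, so $r$
is an interior point of $I$ and has no neighbor to its left. The two cells are
separated by an edge of $H$, which must start at $r$. Hence $r$ is a rightward
fork, and $f_i(a)=f_{i+1}(a)+1$ for each continuing arrow $a$. Applying the
inductive hypothesis to both cells, and then Lemma~\ref{lem:potential}(2), we
see that these arrows contribute at most
\[
  2L\Psi(z-\delta-\ln2)\le L\Psi(z-\delta).\qedhere
\]
\end{proof}

We can now state the estimate on which the rest of the article depends.

\begin{prop}\label{prop:insertion}
Let $p\in P$ have degree $d$ in $H$. For all $L>0$ and $F\in\R$,
\[
  \sum_{a=(p,q)}\omega(q)\left(2-\frac{\ell(a)}L-(f(a)-F)\ln2\right)_+
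  \le(d+2)\,2^{F+1}L,
\]
where the sum is over all arrows of $H$ which start at $p$.
\end{prop}

\begin{proof}
Let $p=p_i$, and suppose that $d^+$ of its neighbors lie to its right. Each
rightward arrow $a$ from $p$ passes through one of the $d^++1$ cells of $S_i$
whose left side contains $p$, and it satisfies $\ell_i(a)=\ell(a)$ and
$f_i(a)=f(a)$. Apply Lemma~\ref{lem:cell} to each of these cells with
$z=2+F\ln2$. Since $\Psi(z)\le2^{F+1}$ by Lemma~\ref{lem:potential}(3), the
rightward arrows contribute at most $(d^++1)2^{F+1}L$. By symmetry, the
leftward arrows contribute at most $(d-d^++1)2^{F+1}L$.
\end{proof}

\section{Weighted Families}\label{sec:weights}

Proposition~\ref{prop:insertion} says that few edges with small statistics can
be inserted into a plane graph. We next show that the edges already present in
a plane graph have small statistics on average. Comparing the two facts gives a
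recurrence.

\begin{defn}
A \emph{weighted family} is a set $\G$ of plane graphs on $P$ which is closed
under deleting edges, together with integers $w_0\ge w_1\ge\cdots\ge0$, such
that the \emph{weight}
\[
  w(G)=\prod_{v\in P}w_0w_1\cdots w_{d(v)-1}
\]
is positive for every $G\in\G$. Here $d(v)$ is the degree of $v$ in $G$, and an
isolated vertex contributes the empty product $1$. We write $N_m$ for the total
weight of the graphs in $\G$ with $m$ edges. For $G\in\G$, let $c(G)$ be the
number of non-isolated vertices, and put
\[
  A(G)=\sum_{v\in P}\Bigl(1+\frac{d(v)}2\Bigr)w_{d(v)},\qquad
  B(G)=\sum_{v\in P}\Bigl(4w_{d(v)}+\frac{d(v)}2\,w_{d(v)-1}\Bigr),
\]
where the last term is $0$ when $d(v)=0$.
\end{defn}

For $H\in\G$, let $\omega_H(v)=w_{d(v)}$, with the degree taken in $H$. We write
$f_H$ and $\ell_H$ for the statistics of Section~\ref{sec:forks} formed from $H$
and $\omega_H$. Note that
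\begin{equation}\label{eq:weight}
  w(H+pq)=w(H)\,\omega_H(p)\,\omega_H(q).
\end{equation}
If $a$ is an edge of $G$ with one of its two directions, we write $G-a$ for the
graph with this edge deleted, so that $a$ is an arrow of $G-a$.

\begin{lem}\label{lem:deletion}
Let $G\in\G$. Summing over all edges of $G$, each taken in both directions, we
have
\[
  \sum_a f_{G-a}(a)\le2c(G)\qquad\text{and}\qquad\sum_a\ell_{G-a}(a)\le B(G).
\]
\end{lem}

\begin{proof}
If $v$ sees $a$ in $G-a$, then $a$ is the first edge of $G$ met by one of the
two open vertical rays from $v$. Thus $v$ sees at most two of the rightward
arrows in the sum and at most two of the leftward ones. Moreover $v$ is not an
endpoint of an arrow $a$ which it sees, so it has the same neighbors in $G-a$
as in $G$.

An isolated vertex is not a fork, and any other vertex is a fork in at most one
direction. This proves the first inequality. For the second, the arrows which
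$v$ sees receive a total load of at most $4w_{d(v)}$ from $v$, and each of the
$d(v)$ arrows which end at $v$ receives $w_{d(v)-1}/2$.
\end{proof}

\begin{thm}\label{thm:recurrence}
For every weighted family and every $m\ge1$,
\[
  N_m\le\sum_H w(H)\,\frac{A(H)\,\bigl(B(H)+w_0\bigr)\,2^{(c(H)+2)/m}}{m^2},
\]
where the sum is over all $H\in\G$ with $m-1$ edges.
\end{thm}

\begin{proof}
For each such $H$, put $L_H=(B(H)+w_0)/(2m)$ and $F_H=(c(H)+2)/m$, and give each
arrow $a$ of $H$ the score
\[
  \psi_H(a)=\left(2-\frac{\ell_H(a)}{L_H}-(f_H(a)-F_H)\ln2\right)_+.
\]

Let $G\in\G$ have $m$ edges, and put $L=B(G)/(2m)>0$ and $F=c(G)/m$. Suppose
that $H$ is obtained from $G$ by deleting one edge. Then $c(G)\le c(H)+2$.
Also, raising the degree of a vertex from $d$ to $d+1$ changes its term in $B$
by
\[
  4(w_{d+1}-w_d)+\frac d2\,(w_d-w_{d-1})+\frac{w_d}2\le\frac{w_0}2,
\]
so $B(G)\le B(H)+w_0$. Thus $L_H\ge L$ and $F_H\ge F$. Summing over the $2m$
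directed edges of $G$ and using Lemma~\ref{lem:deletion}, we obtain
\[
  \sum_a\psi_{G-a}(a)\ge
  \sum_a\left(2-\frac{\ell_{G-a}(a)}L-(f_{G-a}(a)-F)\ln2\right)
  \ge4m-2m=2m.
\]

Multiply this inequality by $w(G)$ and sum over $G$. The map
$(G,a)\mapsto(G-a,a)$ is injective, so by \eqref{eq:weight} and
Proposition~\ref{prop:insertion},
\begin{align*}
  2mN_m&\le\sum_Hw(H)\sum_{p\in P}\omega_H(p)\sum_{a=(p,q)}\omega_H(q)\,\psi_H(a)\\
  &\le\sum_Hw(H)\cdot2A(H)\cdot2^{F_H+1}L_H.
\end{align*}
Dividing by $2m$ gives the theorem.
\end{proof}

For the applications, it is convenient to solve the recurrence once and for
all.

\begin{defn}
A function $\varphi$ on an interval $(0,\tau)$ is \emph{tame} if it is the sum
of a decreasing function and a function of bounded variation, and
$|\varphi(t)|=O(1+|\ln t|+|\ln(\tau-t)|)$. The second condition ensures that
the integral of $\varphi$ over any interval of length $O(1/n)$ is
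$O((\ln n)/n)$.
\end{defn}

\begin{cor}\label{cor:integral}
Let $\varphi$ be tame on $(0,\tau)$. Suppose that every $H\in\G$ with $k$ edges,
where $0<k<\tau n$, satisfies
\[
  R(H):=\frac{A(H)\,B(H)\,2^{c(H)/k}}{k^2}\le e^{\varphi(k/n)}.
\]
Then for all $m\le\tau n$,
\[
  N_m\le n^{O(1)}\exp\left(n\int_0^{m/n}\varphi(t)\,dt\right),
\]
where the implied constant depends only on $\varphi$ and $w_0$.
\end{cor}

\begin{proof}
Let $H\in\G$ have $k\ge1$ edges. Since $w(H)>0$, we have $w_{d(v)-1}\ge1$ at
each non-isolated vertex, and so $B(H)\ge k$. Hence
$B(H)+w_0\le e^{w_0/k}B(H)$, and Theorem~\ref{thm:recurrence} gives
\[
  N_{k+1}\le e^{(w_0+2)/k}\,e^{\varphi(k/n)}N_k\qquad(0<k<\tau n).
\]
We have $N_0\le1$ and $N_1\le w_0^2n^2$, and the product of the factors
$e^{(w_0+2)/k}$ is $n^{O(1)}$. Finally, a Riemann sum taken at right endpoints
is at most the integral for a decreasing function, and is within $O(1/n)$ of
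the integral for a function of bounded variation. Therefore
\[
  \sum_{k=1}^{m-1}\varphi(k/n)\le n\int_0^{(m-1)/n}\varphi(t)\,dt+O(1)
  \le n\int_0^{m/n}\varphi(t)\,dt+O(\ln n).\qedhere
\]
\end{proof}

\section{Matchings and Partitions}\label{sec:matchings}

Let $\G$ be the family of noncrossing matchings on $P$, with $w_0=1$ and
$w_d=0$ for $d\ge1$. Every matching has weight $1$, so $N_m=M_m(P)$. For
$0<t<\frac12$ and $0\le s\le\frac12$, define
\[
  h(t)=\frac{4(1-2t)(4-7t)}{t^2},\qquad E(s)=\int_0^s\ln h(t)\,dt.
\]
The function $h$ decreases from $\infty$ to $0$, and integrating gives
\begin{equation}\label{eq:E}
  E(s)=s\ln h(s)-\tfrac12\ln(1-2s)-\tfrac47\ln\bigl(1-\tfrac74s\bigr)
  \qquad(0<s<\tfrac12).
\end{equation}

\begin{lem}\label{lem:matchings}
For all $0\le m\le n/2$, we have $M_m(P)\le n^{O(1)}e^{nE(m/n)}$.
\end{lem}

\begin{proof}
A matching $H$ with $tn$ edges has $(1-2t)n$ isolated vertices. Thus
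$A(H)=(1-2t)n$, $B(H)=4(1-2t)n+tn=(4-7t)n$ and $c(H)=2tn$. It follows that
$R(H)=h(t)$, and Corollary~\ref{cor:integral} applies with $\varphi=\ln h$.
\end{proof}

\begin{prop}\label{prop:generating}
Fix $y>0$ and put $\rho=\sqrt{1+4y^2}$. Then
\[
  \sum_m y^{n-2m}M_m(P)\le n^{O(1)}\beta(y)^n,\quad\text{where}\quad
  \beta(y)=y\left(\frac{\rho+15}{\rho-1}\right)^{1/2}
  \left(\frac{\rho+15}{\rho+1}\right)^{4/7}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:matchings}, it suffices to show that the maximum of
$E(s)+(1-2s)\ln y$ on $[0,\frac12]$ is $\ln\beta(y)$. This function is concave,
and its derivative vanishes where $h(s)=y^2$, that is, where
$(56-y^2)s^2-60s+16=0$. The root in $(0,\frac12)$ is $s=8/(\rho+15)$, for which
\[
  1-2s=\frac{\rho-1}{\rho+15}\qquad\text{and}\qquad
  1-\frac74s=\frac{\rho+1}{\rho+15}.
\]
Substituting these values and $h(s)=y^2$ into \eqref{eq:E} gives the claim.
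\end{proof}

The first two main theorems are now special cases.

\begin{thm}[Theorem~\ref{main:partitions}]\label{thm:partitions}
Every set of $n$ points in $\C$ has $O(11.40^n)$ noncrossing partitions.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:spines} and \ref{prop:generating}, we have
$|\NC(P)|\le n^{O(1)}\beta(3)^n$, and $\beta(3)=11.395\ldots$.
\end{proof}

\begin{thm}[Theorem~\ref{main:matchings}]\label{thm:matchings}
Every set of $n$ points in $\C$ has $O(9.72^n)$ noncrossing matchings. The
number of noncrossing perfect matchings is at most
$n^{O(1)}2^{45n/14}=O(9.29^n)$.
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:generating}, since
$\beta(1)=9.711\ldots$. For the second, letting $s\to\frac12$ in \eqref{eq:E}
gives
\[
  E(\tfrac12)=\tfrac12\ln8+\tfrac47\ln8=\tfrac{45}{14}\ln2.
\]
Now apply Lemma~\ref{lem:matchings} with $m=n/2$, and note that
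$2^{45/14}=9.281\ldots$.
\end{proof}

\section{Paths and Cycles}\label{sec:cycles}

For graphs other than matchings, the quantity $R(H)$ depends on the number of
isolated vertices as well as the number of edges. We use the weights to offset
this dependence. In this section and the next, $H$ is a forest with $tn$ edges
and $xn$ isolated vertices, where $0<t<1$. Since $H$ has $(1-t)n$ components and
at most $2tn$ non-isolated vertices,
\[
  x_0\le x\le1-t,\qquad\text{where }x_0=(1-2t)_+.
\]
In each case we bound $\ln R(H)$ by a function $\Phi_t(x)$ which is concave in
$x$. Comparing $\Phi_t$ with its tangent line at $x_0$ then gives
\begin{equation}\label{eq:tangent}
  \ln R(H)\le\Phi_t(x_0)+(1-t)\bigl(\Phi_t'(x_0)\bigr)_+.
\end{equation}

\begin{thm}[Theorem~\ref{main:cycles}]\label{thm:cycles}
Every set of $n$ points in $\C$ has $O(44.38^n)$ noncrossing spanning paths and
$O(44.38^n)$ noncrossing spanning cycles.
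\end{thm}

\begin{proof}
Deleting an edge from a spanning cycle leaves a spanning path which determines
the cycle, so it is enough to count paths. Let $\G$ be the family of noncrossing
forests with maximum degree at most $2$, and let $w_0=3$, $w_1=1$ and $w_d=0$
for $d\ge2$. The members of $\G$ with $n-1$ edges are the spanning paths, and
each has weight $3^n$. Their number is therefore $3^{-n}N_{n-1}$.

A graph $H\in\G$ has $2(1-t-x)n$ vertices of degree $1$ and $(2t-1+x)n$ vertices
of degree $2$. Vertices of degrees $0$, $1$ and $2$ contribute $3$, $\frac32$
and $0$ to $A(H)$, and they contribute $12$, $\frac{11}2$ and $1$ to $B(H)$.
Hence
\[
  A(H)=3(1-t)n,\qquad B(H)=(10-9t+2x)n,\qquad c(H)=(1-x)n,
\]
and $\ln R(H)$ is equal to the concave function
\[
  \Phi_t(x)=\ln\frac{3(1-t)}{t^2}+\ln(10-9t+2x)+\frac{1-x}t\ln2.
\]
Its slope at $x_0$ is
\[
  \Phi_t'(x_0)=\frac2{10-9t+2x_0}-\frac{\ln2}t.
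\]
This is increasing in $t$, and at $t=\frac56$ it equals $\frac45-\frac65\ln2<0$.
So by \eqref{eq:tangent} we have $\ln R(H)\le\varphi(t)$, where
$\varphi(t)=\Phi_t(x_0)+\varepsilon(t)$ and
\[
  \varepsilon(t)=\begin{cases}0&\text{if }t\le\frac56,\\[2pt]
  (1-t)\left(\dfrac2{10-9t}-\ln2\right)&\text{if }t>\frac56.\end{cases}
\]
Explicitly,
\[
  \Phi_t(x_0)=\ln\frac{3(1-t)}{t^2}+
  \begin{cases}\ln(12-13t)+2\ln2&\text{if }t\le\frac12,\\[2pt]
  \ln(10-9t)+(\ln2)/t&\text{if }t\ge\frac12.\end{cases}
\]
This is decreasing in $t$, so $\varphi$ is tame on $(0,1)$. The integral of
$\varphi$ is the sum of the following terms:
\begin{align*}
  \int_0^1\ln\frac{3(1-t)}{t^2}\,dt&=1+\ln3,\\
  \int_0^{1/2}\ln(12-13t)\,dt&=\frac{12\ln12-\frac{11}2\ln\frac{11}2}{13}-\frac12<1.07253,\\
  \int_{1/2}^1\ln(10-9t)\,dt&=\frac{11}{18}\ln\frac{11}2-\frac12<0.54180,\\
  \ln2\int_0^1\min(2,1/t)\,dt&=(1+\ln2)\ln2<1.17361,\\
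  \int_0^1\varepsilon(t)\,dt&=\frac1{27}-\frac2{81}\ln\frac52-\frac{\ln2}{72}<0.00479.
\end{align*}
Thus $\int_0^1\varphi<\ln3+3.79273$. By Corollary~\ref{cor:integral}, the number
of spanning paths is at most $n^{O(1)}e^{3.79273n}$, and $e^{3.79273}<44.38$.
\end{proof}

\section{Trees and Forests}\label{sec:trees}

The last main theorem is proved in the same way, with no restriction on the
degrees.

\begin{thm}[Theorem~\ref{main:trees}]\label{thm:trees}
Every set of $n$ points in $\C$ has $O(124.7^n)$ noncrossing spanning trees and
$O(125.7^n)$ noncrossing forests.
\end{thm}

\begin{proof}
Let $\G$ be the family of all noncrossing forests on $P$, and let $w_0=2$ and
$w_d=1$ for $d\ge1$. If $H\in\G$ has $n_1$ vertices of degree $1$, then
$n_1\le(1-x)n$, and so
\[
  A(H)=(1+t+x)n,\qquad
  B(H)=4(1+x)n+tn+\frac{n_1}2\le\Bigl(\frac92+t+\frac72x\Bigr)n.
\]
Hence $\ln R(H)$ is at most the concave function
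\[
  \Phi_t(x)=-2\ln t+\ln(1+t+x)+\ln\Bigl(\frac92+t+\frac72x\Bigr)+\frac{1-x}t\ln2.
\]
For $t\le\frac12$, its slope at $x_0$ is
\[
  \frac1{2-t}+\frac7{16-12t}-\frac{\ln2}t\le\frac23+\frac7{10}-2\ln2<0.
\]
For $t\ge\frac12$, the slope is
\[
  \sigma(t)=\frac1{1+t}+\frac7{9+2t}-\frac{\ln2}t.
\]
The product $t\sigma(t)$ is increasing and exceeds $-\frac1{100}$ at
$t=\frac12$, so $\sigma(t)_+\le\sigma(t)+\frac1{50}$. Put $\varepsilon(t)=0$ for
$t\le\frac12$ and $\varepsilon(t)=(1-t)(\sigma(t)+\frac1{50})$ for $t>\frac12$.
By \eqref{eq:tangent} we have $\ln R(H)\le\varphi(t)$, where
$\varphi(t)=\Phi_t(x_0)+\varepsilon(t)$ and
\[
  \Phi_t(x_0)=-2\ln t+
  \begin{cases}\ln(2-t)+\ln(8-6t)+2\ln2&\text{if }t\le\frac12,\\[2pt]
  \ln(1+t)+\ln(\frac92+t)+(\ln2)/t&\text{if }t\ge\frac12.\end{cases}
\]
This is positive and decreasing in $t$, so $\varphi$ is positive and tame on
$(0,1)$. The term $-2\ln t$ has integral $2$, and the other terms are
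\begin{align*}
  \int_0^{1/2}\ln(2-t)\,dt+\int_{1/2}^1\ln(1+t)\,dt&=4\ln2-3\ln\frac32-1<0.55620,\\
  \int_0^{1/2}\ln(8-6t)\,dt&=\frac{8\ln8-5\ln5}6-\frac12<0.93140,\\
  \int_{1/2}^1\ln\Bigl(\frac92+t\Bigr)dt&=\frac{11}2\ln\frac{11}2-5\ln5-\frac12<0.82893,\\
  \ln2\int_0^1\min(2,1/t)\,dt&=(1+\ln2)\ln2<1.17361,
\end{align*}
together with
\[
  \int_0^1\varepsilon(t)\,dt=2\ln\frac43+\frac{77}4\ln\frac{11}{10}-\frac94
  -\Bigl(\ln2-\frac12\Bigr)\ln2+\frac1{400}<0.02871.
\]
Thus $\int_0^1\varphi<5.51885<\ln2+4.82571$, and $e^{4.82571}<124.7$.

A forest with no isolated vertices has weight $2^n$ and at most $n-1$ edges.
Since $\varphi$ is positive, Corollary~\ref{cor:integral} shows that the number
of such forests is at most
\[
  2^{-n}\sum_{m<n}N_m\le n^{O(1)}e^{4.82571n}\le K\cdot124.7^n
\]
for an absolute constant $K\ge1$. This count includes all spanning trees.
Finally, an arbitrary forest is determined by its restriction to its set of
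non-isolated vertices. Applying the bound above to each subset of $P$, we find
that the number of noncrossing forests is at most
\[
  \sum_{k=0}^n\binom nk K\cdot124.7^k=K\cdot125.7^n.\qedhere
\]
\end{proof}

\end{document}
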